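\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\title{ON TILING AND FOCUSING FOR BRILLOUIN ZONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Veerman, Peixoto, Rocha, and Sutherland proved two theorems on Brillouin
zones. The first says that the $n$-th zones of a discrete set tile a proper
metric space. The second counts the geodesics of given length from $i$ to
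itself in $\HH^2/\Gamma(k)$, for $k=2,3,5$. We give short proofs of both.
The tiling follows from one identity, which also shows that the tiles do not
overlap, with no transversality assumption.

The count follows, for all three levels at once, from the fact that the circle
$a^2+b^2=1$ has only its obvious points modulo $k$. For $k=3$ and $5$ the
argument also finds lengths that the original formula omits.
\end{abstract}

\section{Introduction}

Brillouin \cite{Br} divided space into zones in order to study waves in a
crystal. Given a set $S$ of sites, a point belongs to the $n$-th zone of the
site $s$ when $s$ comes $n$-th in order of distance from that point. The order
of two sites changes across their mediatrix.

\begin{defn}
The \emph{mediatrix} of two distinct points $s,s'$ of a metric space $X$ is
\[
 L_{ss'}=\{x\in X \mid d(x,s)=d(x,s')\}.
\]
\end{defn}

For a plane lattice, Bieberbach \cite{Bi} showed that the translates of each
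zone tile the plane, so that all zones have equal area. Jones \cite{Jo} treated
lattices in every dimension. Veerman, Peixoto, Rocha, and Sutherland
\cite{VPRS} extended the tiling to discrete sets in proper, path connected
metric spaces (their Theorem~2.10; all numbers refer to the 1998 preprint).
To see that the closed tiles have disjoint interiors, they use a separate
regularity statement (their Proposition~2.12), which has three additional
hypotheses.

Our proof writes each zone as the set on which two continuous functions agree.
Covering, closedness and non-overlapping can all be read off from this, and the
regularity statement is neither used nor reproved. The underlying idea is not
new. The proof in \cite{VPRS} also begins by sorting the sites. In Euclidean
space, the description of a zone by the $n$-th smallest distance is standard in
computational geometry; see \cite{ES,EHKSW}, and especially \cite{EGGHSW},
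which also notes that the $n$-th smallest of a list of numbers depends on the
list in a Lipschitz manner. Our argument is shorter than that of \cite{VPRS},
but we do not claim that it improves on this Euclidean one.

\bigskip
The greater saving is in the theorem on focusing
\cite[Theorem~4.7]{VPRS}. When $S$ is the orbit of a point under a group of
deck transformations of $\HH^2$, the sites on a circle about that point
correspond to geodesics that return to it in the quotient. For the principal
congruence groups of level $2$, $3$ and $5$, these are counted in \cite{VPRS}
using a representation of the group in the disk, a lemma on simultaneous
rotations of lattice vectors with coprime norms, and separate analyses of the
congruences for even and odd level. We know of no other proof for all three
levels.

We replace these steps by one observation. A point $\mat abcd(i)$ of the modular
orbit lies in the orbit of $\Gamma(k)$ exactly when $k$ divides $a-d$ and
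$b+c$. What remains is the familiar count for the full modular group in the
coordinates $a\pm d$, $b\pm c$. For that count see \cite[Chapter~12]{Iw} and
\cite{FI}; our parity argument is the one in \cite[\S2.2]{CKLW}. We do not know
an earlier source for the reduction to it.

We recover the formulas of \cite{VPRS} for every length $t$ when $k=2$, and
whenever $\cosh^2t$ is an integer when $k=3$ or $5$. The assertion there that no
other lengths occur is false for $k=3$ and $5$ (Example~\ref{missing}).
Theorem~\ref{count} gives the correct number for every $t$.

\bigskip
Section~\ref{main} contains the tiling theorem, and section~\ref{orbits} its
consequences for groups of isometries. Section~\ref{focus}, which is independent
of these, counts the geodesics. Section~\ref{levels} shows that $2$, $3$ and $5$
are the only levels at which the formula always holds.

\section{Definitions and the tiling theorem}\label{main}

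\noindent{\bf Notation:} We write $N_r(x)$, $D_r(x)$ and $C_r(x)$ for the open
ball, the closed ball and the sphere of radius $r$ about $x$ in a metric space
$X$. The set $S\subseteq X$ is assumed only to meet every ball in a finite set.
This includes the setting of \cite{VPRS}, where closed balls are compact and $S$
meets compact sets in finite sets.

\begin{defn}[{\cite[Definition~2.7]{VPRS}}]\label{zones}
Let $s\in S$ and $1\le n\le\#S$. For $x\in X$ put $r=d(x,s)$. Then
\begin{itemize}
\item $x\in B_n(s)$ if
 $\#(N_r(x)\cap S)<n\le\#(D_r(x)\cap S)$;
\item $x\in b_n(s)$ if $x\in B_n(s)$ and $C_r(x)\cap S=\{s\}$.
\end{itemize}
\end{defn}

\begin{theo}\label{tiling}
For fixed $n\le\#S$, the zones $B_n(s)$, $s\in S$, are closed and cover $X$.
If $s\ne s'$, then
\[
 B_n(s)\cap B_n(s')\subseteq L_{ss'}
 \qquad\text{and}\qquad b_n(s)\cap B_n(s')=\emptyset .
\]
In particular, the sets $b_n(s)$ are pairwise disjoint.
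\end{theo}

\begin{proof}
Let $\rho_1(x)\le\rho_2(x)\le\cdots$ be the distances from $x$ to the sites,
listed with multiplicity. The two inequalities defining $B_n(s)$ say that
$r\le\rho_n(x)$ and $r\ge\rho_n(x)$. Hence
\begin{equation}\label{identity}
 B_n(s)=\{x\in X\mid d(x,s)=\rho_n(x)\}.
\end{equation}
The zones cover $X$ because $\rho_n(x)$ is the distance to some site. A point of
$B_n(s)\cap B_n(s')$ is equidistant from $s$ and $s'$, so it lies in $L_{ss'}$
and not in $b_n(s)$. Finally, the triangle inequality gives
$\rho_n(y)\le\rho_n(x)+d(x,y)$, so $\rho_n$ is continuous and $B_n(s)$ is
closed.
\end{proof}

A mediatrix $L$ is called \emph{minimally separating} in \cite{VPRS} if removing
any proper subset of $L$ leaves $X$ connected. This is one of the three
hypotheses mentioned in the introduction, and it suffices on its own.

\begin{cory}\label{overlap}
If the mediatrices of $S$ have empty interior, in particular if they are
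minimally separating, then the zones $B_n(s)$, $s\in S$, have pairwise disjoint
interiors.
\end{cory}

\begin{proof}
Two zones meet inside a mediatrix. If a mediatrix $L$ has an interior point $x$,
then $x$ is isolated in $(X\setminus L)\cup\{x\}$. This set has other points, so
it is disconnected and $L$ is not minimally separating.
\end{proof}

\remark The zones of a single site also cover $X$, since $d(x,s)$ equals
$\rho_n(x)$ for some $n$. The sets $b_1(s),b_2(s),\dots$ are disjoint, since
$n=\#(D_{d(x,s)}(x)\cap S)$ for $x\in b_n(s)$.

\section{Brillouin zones of an orbit}\label{orbits}

Let $G$ be a group of isometries of $X$ that acts simply transitively on $S$,
and fix $x_0\in S$. Then $G$ is countable, and $gB_n(x_0)=B_n(gx_0)$ for all
$g\in G$. We obtain the analogue of Bieberbach's theorem (compare
\cite[Proposition~2.11]{VPRS}).

\begin{prop}\label{fund}
For each $n\le\#S$ there is a set $F$, with
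$b_n(x_0)\subseteq F\subseteq B_n(x_0)$, that meets every $G$-orbit exactly
once. If $\mu$ is a $G$-invariant Borel measure that vanishes on the mediatrices
of $S$, then $\mu(B_n(x_0))=\mu(B_1(x_0))$.
\end{prop}

\begin{proof}
By Theorem~\ref{tiling}, every orbit meets $B_n(x_0)$. Form $F$ by choosing one
point of $B_n(x_0)$ in each orbit. If $x\in b_n(x_0)$ and $gx\in B_n(x_0)$, then
$x\in B_n(g^{-1}x_0)$, which forces $g$ to be the identity. So $x$ was the only
choice in its orbit, and $b_n(x_0)\subseteq F$.

Write $B_n$ for $B_n(x_0)$. The translates of $B_1$ partition $X$ up to a null
set, and so do those of $B_n$. Therefore
\[
 \mu(B_n)=\sum_{g\in G}\mu(B_n\cap gB_1)
 =\sum_{g\in G}\mu(g^{-1}B_n\cap B_1)=\mu(B_1).\qedhere
\]
\end{proof}

\remark The translates $gF$ cover $X$, and they are pairwise disjoint when $G$
acts freely on $X$. Freeness is necessary for this last property, since a point
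of $gF$ fixed by $h$ also lies in $hgF$.

In $\R^d$, $\mathbb S^d$ and $\HH^d$, the mediatrices are totally geodesic
hypersurfaces. So, for a discontinuous group of isometries and a base point with
trivial stabilizer, the translates of each zone cover the space with disjoint
interiors, and all zones have the same volume.

\section{Focusing in three modular surfaces}\label{focus}

For $k\ge2$, let $\Gamma(k)$ be the image in $PSL(2,\Z)$ of the matrices
congruent to the identity modulo $k$. It acts freely on the upper half-plane
$\HH^2$. We normalize the metric as in \cite{VPRS}, so that
\[
 \tanh d(i,z)=\left|\frac{z-i}{z+i}\right| .
\]
(For curvature $-1$, replace $t$ by $t/2$ below.) Let $S$ be the orbit of $i$
under $\Gamma(k)$, and let $\gamma_k(t)$ be the number of geodesics of length
$t>0$ in $\HH^2/\Gamma(k)$ that start and end at the image of $i$. Each lifts to
a unique segment from $i$ to a point of $S$, so
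\[
 \gamma_k(t)=\#(C_t(i)\cap S).
\]
Write $R(m)$ for the number of pairs $(p,q)\in\Z^2$ with $p^2+q^2=m$. Thus
$R(m)=0$ when $m$ is not an integer.

\begin{theo}\label{count}
Let $k\in\{2,3,5\}$, let $t>0$, and put $m=4\sinh^2t$. Then
\begin{equation}\label{formula}
 \gamma_k(t)=\frac{\varepsilon}{4}\,R\!\left(\frac{m}{k^2}\right)R(m+4),
\end{equation}
where $\varepsilon=\frac12$ if $m$ is an odd integer, and $\varepsilon=1$
otherwise.
\end{theo}

\begin{proof}
For $g=\mat abcd\in SL(2,\Z)$, put
\[
 p=a-d,\qquad q=b+c,\qquad r=a+d,\qquad s=b-c .
\]
Then
\[
 \frac{g(i)-i}{g(i)+i}=\frac{q+ip}{s+ir},\qquad
 r^2+s^2-p^2-q^2=4(ad-bc)=4,
\]
so $4\sinh^2d(i,g(i))=p^2+q^2$. In particular, the stabilizer $K$ of $i$
consists of the four matrices $\pm\mat1001$, $\pm\mat01{-1}0$, and each point
$g(i)$ comes from exactly four matrices. We claim that
\begin{equation}\label{key}
 g(i)\in S\iff p\equiv q\equiv0\pmod k .
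\end{equation}
Indeed, $g(i)\in S$ means that $g$ is congruent modulo $k$ to an element of $K$,
and this gives $p\equiv q\equiv0$. Conversely, if $p\equiv q\equiv0$, then
$g\equiv\mat ab{-b}a$ with $a^2+b^2\equiv1$. The nonzero squares are $1$ modulo
$2$ or $3$, and $\pm1$ modulo $5$, and in no case do two of them sum to $1$. So
one of $a,b$ is $0$ modulo $k$ and the other is $\pm1$. This proves
\eqref{key}.

Hence $4\gamma_k(t)$ is the number of integer solutions of
\[
 p^2+q^2=m,\qquad r^2+s^2=m+4,\qquad p\equiv q\equiv0\pmod k
\]
for which $a,b,c,d$ are integers, that is, for which $p\equiv r$ and
$q\equiv s\pmod2$. Without this parity condition there are $R(m/k^2)R(m+4)$
solutions. A sum of two squares is congruent modulo $4$ to its number of odd
terms, so $(p,q)$ and $(r,s)$ have equally many odd entries. If $m$ is even,
that number is $0$ or $2$, and the parity condition always holds. If $m$ is odd,
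it is $1$, and interchanging $r$ and $s$ shows that the condition holds for
exactly half of the solutions.
\end{proof}

The formulas of \cite[Theorem~4.7]{VPRS} are special cases.

\begin{cory}\label{original}
For all $t>0$,
\[
 \gamma_2(t)=\tfrac14R(\cosh^2t-1)\,R(\cosh^2t).
\]
For $k=3$ or $5$, and $\cosh^2t$ an integer,
\[
 \gamma_k(t)=\tfrac14R\!\left(\frac{\cosh^2t-1}{k^2}\right)R(\cosh^2t).
\]
\end{cory}

\begin{proof}
Put $n=\cosh^2t-1$, so that $m=4n$. If $k=2$ and $n$ is not an integer, both
sides vanish. Otherwise $n$ is an integer and $\varepsilon=1$. Now use
$R(4j)=R(j)$ for integers $j$, noting that for odd $k$ the number $4n/k^2$ is an
integer exactly when $n/k^2$ is.
\end{proof}

\begin{exam}\label{missing}
Let $k=3$ or $5$. The translation $z\mapsto z+k$ belongs to $\Gamma(k)$ and has
$m=k^2$. It gives a geodesic with $\cosh^2t=13/4$ or $29/4$, where the formula
of \cite{VPRS} returns $0$. Since $R(1)=4$ and $R(13)=R(29)=8$,
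Theorem~\ref{count} gives four geodesics of this length. They come from
$\mat1{\pm k}01$ and $\mat10{\pm k}1$. The discrepancy arises in
\cite[Lemma~4.5]{VPRS}, where $(a\pm d)/2$ and $(b\pm c)/2$ are taken to be
integers. That is correct for $k=2$, but not for odd $k$.
\end{exam}

\section{Other levels}\label{levels}

It is remarked in \cite{VPRS} that the count fails at other levels. The proof
above identifies the obstruction as the presence of further points on the circle
modulo $k$.

\begin{prop}
For every $k\ge2$, the right side of \eqref{formula} is an upper bound for
$\gamma_k(t)$. Equality holds for all $t>0$ if and only if $k\in\{2,3,5\}$.
\end{prop}

\begin{proof}
The value of $k$ was used only for the implication from right to left in
\eqref{key}, so the upper bound always holds. For $k\notin\{2,3,5\}$ there is a
solution of $a^2+b^2\equiv1\pmod k$ with neither $a$ nor $b$ congruent to $0$:
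\begin{itemize}
\item If $k$ is a prime, take $(3\cdot5^{-1},\,4\cdot5^{-1})$.
\item If $k$ is a higher power of a prime $\ell$, take $(1,k/\ell)$.
\item If $k=k_1k_2$ with coprime $k_1,k_2>1$, take $(1,0)$ modulo $k_1$ and
 $(0,1)$ modulo $k_2$.
\end{itemize}
The reduction map $SL(2,\Z)\to SL(2,\Z/k\Z)$ is surjective
\cite[Lemma~1.38]{Sh}, so some $g\in SL(2,\Z)$ reduces to $\mat ab{-b}a$. This
matrix satisfies $p\equiv q\equiv0$, but is congruent to no element of $K$. Thus
$g(i)\notin S$, and the bound is strict at $t=d(i,g(i))>0$.
\end{proof}

\end{document}
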